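\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\NN{\mathcal N}
\def\OO{\mathcal O}
\def\Db{\mathrm D^{\mathrm b}}
\def\lHom{\mathcal Hom}
\def\lEnd{\mathcal End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{The Bayer--Macr\`i--Toda Inequality on Singular and Noncommutative Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
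We prove the corrected Bayer--Macr\`i--Toda inequality, with an error term of order $1/\alpha$, for modules over any coherent sheaf of algebras on $\P^3$ over any field. This includes projective threefolds with arbitrary singularities. It follows that the conjecture of Liu and Mao on singular threefolds holds for every Bogomolov constant other than the smallest one. For the smallest constant we show that the conjecture is false, already on terminal threefolds, and that the order of our error term is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bayer, Macr\`i, and Toda \cite{BMT14} reduced the construction of Bridgeland stability conditions on a threefold to one inequality for the third Chern character. That inequality has since become a tool in its own right, with consequences for the genus of curves, Donaldson--Thomas invariants, and adjoint linear series. Both the minimal model program and degeneration arguments lead to singular threefolds, and it is there that we study it.

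Let $X$ be a projective scheme of pure dimension three over a field. Assume that $X$ is either a local complete intersection, or normal and $\Q$-factorial, so that Riemann--Roch defines a Chern character (see Section \ref{sec:prelim}). Fix an ample divisor $H$ and a $\Q$-Cartier divisor $B_0$. We call $D\geq0$ a \emph{Bogomolov constant} if all torsion free slope semistable sheaves satisfy
\[
(H^2\cdot\ch_1^{B_0})^2\geq 2(H^3\cdot\ch_0)(H\cdot\ch_2^{B_0}-DH^3\cdot\ch_0).
\]
For $\alpha>0$ and $B=B_0+\beta H$, such a constant yields tilt stability on the heart $\Coh^\beta(X)$, with slope
\[
\nu_{\alpha,\beta}:=\frac{H\cdot\ch_2^B-(\frac{\alpha^2}{2}+D)H^3\cdot\ch_0}{H^2\cdot\ch_1^B}.
\]

\begin{conj}[{\cite{BMSZ17}, \cite[Conjecture 1.4]{LM26}}]\label{conj}
There is a class $\Gamma$ of codimension two with $\Gamma\cdot H\geq0$ such that all $\nu_{\alpha,\beta}$-semistable objects $E$ with $\nu_{\alpha,\beta}(E)=0$ satisfy
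\[
\ch_3^B(E)\leq\Gamma\cdot\ch_1^B(E)+\frac{\alpha^2}{6}H^2\cdot\ch_1^B(E).
\]
\end{conj}

The original prediction of \cite{BMT14} was that $\Gamma=0$ works on smooth complex threefolds with $D=0$. Macr\`i proved this for $\P^3$ in \cite{Mac14}. Schmidt \cite{Sch17} found the first counterexample, and Martinez and Schmidt \cite{MS19} showed that divisors contracting to a point produce many more. The class $\Gamma$ was introduced in \cite{BMSZ17}. Recently Li \cite{Li26} constructed stability conditions by a different method; see also \cite{LLL26}. This led to inequalities on smooth complex threefolds for large $\alpha$ in \cite{CF26,Rek26,OAI26}. Li, Liu, Perry, and Zhao \cite{LLPZ26} combined Li's theorem with the Frobenius morphism to prove Conjecture \ref{conj} for smooth $X$ in characteristic zero.

The singular case, over an arbitrary field, is due to Liu and Mao \cite{LM26}. They take $B_0=0$ and state a quadratic inequality; we use the linear form, at $\nu_{\alpha,\beta}=0$, throughout. They verify it, in a range of parameters, for Gorenstein Fano threefolds and for several Calabi--Yau threefolds. Our main result applies to all $X$.

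\begin{thm}\label{thm:main}
Let $D$ be a rational Bogomolov constant. There are a class $\Gamma$ with $\Gamma\cdot H\geq0$ and a constant $C$ such that, for all $\alpha>0$ and $\beta\in\R$, every $\nu_{\alpha,\beta}$-semistable object $E$ with $\nu_{\alpha,\beta}(E)=0$ satisfies
\[
\ch_3^B(E)\leq\Gamma\cdot\ch_1^B(E)+\left(\frac{\alpha^2}{6}+\frac C\alpha\right)H^2\cdot\ch_1^B(E).
\]
In particular, Conjecture \ref{conj} holds for every Bogomolov constant other than the smallest one.
\end{thm}

Liu and Mao show that their conjecture makes the double tilt construction of stability conditions work, so that construction is now available on all these threefolds. The exception in the theorem cannot be removed.

\begin{thm}\label{thm:counter}
Conjecture \ref{conj} fails, with $B_0=0$, $D=0$, and any polarization, for the following complex $\Q$-factorial threefolds:
\begin{enumerate}
\item the terminal threefold $Y/\{\pm1\}$, where $Y$ is any abelian threefold;
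\item the Calabi--Yau threefold $Y/\mu_3$, where $Y$ is the cube of the elliptic curve with $j$-invariant zero.
\end{enumerate}
In both cases $C/\alpha$ in Theorem \ref{thm:main} cannot be replaced by a function that is $o(1/\alpha)$ as $\alpha\to0$.
\end{thm}

The second threefold arises by contracting $27$ planes in a smooth Calabi--Yau threefold. Before the contraction these planes force $\Gamma\neq0$ for suitable polarizations \cite{MS19}. After it, no $\Gamma$ suffices.

Theorem \ref{thm:main} is a special case of a statement with no hypothesis on singularities or commutativity. The role of $D$ is played by a \emph{Bogomolov correction}, which is defined in Section \ref{sec:prelim} and always exists.

\begin{thm}\label{thm:algebra}
Let $\BB$ be a coherent sheaf of algebras on $\P^n_k$, where either $n=3$ and $k$ is any field, or $n>3$ and $k$ has characteristic zero. Fix a Bogomolov correction. There is a constant $C$ such that every $\nu_{\alpha,\beta}$-semistable complex $E$ of $\BB$-modules with $\nu_{\alpha,\beta}(E)=0$ satisfies
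\[
\ch_3^\beta(E)\leq\left(\frac{\alpha^2}{6}+C+\frac C\alpha\right)\ch_1^\beta(E).
\]
\end{thm}

Here $\ch$ is computed on $\P^n$, so it is determined by the Hilbert polynomial. By Noether normalization the theorem covers all three-dimensional projective schemes, as well as twisted sheaves and modules over orders on them.

The proof starts from an idea in \cite[Section 4]{MS19}. There the blow up of a point is replaced by Toda's sheaf of algebras \cite{Tod13}, and the forgetful functor is shown to preserve tilt semistability. This depends on the algebra being a trivial bundle outside a point, and it fails in general. We prove that for \emph{any} algebra, and for $\alpha$ large, the forgetful functor spreads out the tilt slopes by a bounded amount that is independent of the object (Proposition \ref{prop:forget}). The inequality on $\P^n$ then gives a crude bound at one value of $\alpha$. Wall crossing turns it into a bound for all $\alpha$ with the correct leading term (Proposition \ref{prop:move}).

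For threefolds the argument uses neither Li's theorem nor Frobenius pullbacks of complexes. Its one substantial input is the classical Bogomolov inequality on $\P^3$. Since it does not see smoothness, it does not recover the result of \cite{LLPZ26} as $\alpha\to0$. We also leave open which singular threefolds satisfy Conjecture \ref{conj} for the smallest constant.

\subsection*{Notation}
\begin{center}
\begin{tabular}{rl}
$\P$ & projective space $\P^n_k$ with $n\geq3$\\
$\BB$ & coherent sheaf of associative unital $\OO_\P$-algebras\\
$\Db(\BB)$ & bounded derived category of coherent left $\BB$-modules\\
$j$ & forgetful functor $\Db(\BB)\to\Db(\P)$\\
$\ch_i^\beta(E)$ & degree of the $i$-th part of $e^{-\beta c_1(\OO(1))}\ch(jE)$\\
$r(E)$ & $\ch_0(E)$\\
$\rho(E)$ & $\sum_i r(\HH^i(E))$
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

Everything defined for $\BB$ applies to $\OO_\P$ as well. We include proofs of several facts that are familiar on smooth varieties from \cite{BMT14,BMS16}.

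\subsection{Slope stability}
The torsion subsheaf of a $\BB$-module is a submodule, and $\mu=\ch_1/r$ has Harder--Narasimhan filtrations on $\Coh(\BB)$. Torsion modules have slope $+\infty$. We write $\mu^+$ and $\mu^-$ for the largest and smallest slope, with $\mu^\pm(0)=\mp\infty$. The subcategories
\begin{align*}
\DD^{\leq}_\beta&:=\{K:\HH^i(K)=0\text{ for }i>0,\ \mu^-(\HH^0(K))>\beta\},\\
\DD^{\geq}_\beta&:=\{K:\HH^i(K)=0\text{ for }i<-1,\ \mu^+(\HH^{-1}(K))\leq\beta\}
\end{align*}
form a bounded t-structure \cite{HRS96}. Its heart is $\Coh^\beta(\BB)$, and its cohomology functors are denoted by $\HH^i_\beta$.

The functor $j$ has the left adjoint $L=\BB\otimes^{\mathbf L}-$ and the right adjoint $R=\mathbf R\lHom(\BB,-)$. They preserve boundedness because $\P$ is regular. We fix an exact sequence of $\OO_\P$-modules
\begin{equation}\label{eq:pres}
0\to\NN\to\OO(-m)^{\oplus a}\to\BB\to0
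\end{equation}
with $m\geq0$, and an integer $N\geq\max\{m,1\}$ such that $\NN(N)$ and $\BB(N)$ are globally generated. For $\GG\in\{\BB,\NN\}$ and a sheaf $T$, the sheaf $\GG\otimes T$ is a quotient of a sum of copies of $T(-N)$, and $\lHom(\GG,T)$ embeds into a sum of copies of $T(N)$. Hence on $\P$ we have
\begin{equation}\label{eq:tensor}
\GG\otimes^{\mathbf L}\DD^\leq_\beta\subset\DD^\leq_{\beta-N},\qquad \mathbf R\lHom(\GG,\DD^\geq_\beta)\subset\DD^\geq_{\beta+N}.
\end{equation}
The next lemma is a form of the classical comparison of slopes under a finite projection; compare \cite[Section 1]{Sim94}.

\begin{lem}\label{lem:slope}
The functors $L$ and $j$ map $\DD^\leq_\beta$ to $\DD^\leq_{\beta-N}$. The functors $R$ and $j$ map $\DD^\geq_\beta$ to $\DD^\geq_{\beta+N}$.
\end{lem}

\begin{proof}
A module $U$ satisfies $\mu^-(U)\geq\mu^-(jU)$ and $\mu^+(U)\leq\mu^+(jU)$. Thus \eqref{eq:tensor} gives the claims for $L$ and $R$. The claims for $j$ follow by adjunction, since each of $\DD^\leq_\beta[1]$ and $\DD^\geq_\beta$ is the orthogonal of the other.
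\end{proof}

A \emph{Bogomolov correction} is a homomorphism $\lambda\colon K_0(\Coh(\BB))\to\Q$ that vanishes on torsion modules and for which
\[
\Delta:=\ch_1^2-2r(\ch_2+\lambda)
\]
is non-negative on torsion free slope semistable modules. On $\P$ itself we always take $\lambda=0$. This is allowed over any field, since semistable sheaves on $\P$ are strongly semistable and satisfy Bogomolov's inequality \cite{Lan04}. If $U$ is a semistable $\BB$-module of finite slope $\mu$, then the slopes of $jU$ lie in $[\mu-N,\mu+N]$, so $\ch_2^\mu(U)\leq N^2r(U)/2$. Therefore $-N^2r/2$ is a Bogomolov correction.

From now on $\lambda$ is an arbitrary one. It factors through the Grothendieck group of the generic fiber of $\BB$, which has finitely many simple modules. Hence its values have bounded denominators, and after increasing $N$ we may assume
\begin{equation}\label{eq:lambda}
|\lambda(E)|\leq N\rho(E)\quad\text{for all }E\in\Db(\BB).
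\end{equation}

\subsection{Tilt stability}
On $\Coh^\beta(\BB)$ we have $\ch_1^\beta\geq0$, and we put
\[
\nu_{\alpha,\beta}:=\frac{\ch_2^\beta+\lambda-\frac{\alpha^2}{2}r}{\ch_1^\beta},
\]
with value $+\infty$ if the denominator vanishes. An object $E$ is \emph{semistable} if $\nu_{\alpha,\beta}(F)\leq\nu_{\alpha,\beta}(E/F)$ for all $0\neq F\subsetneq E$.

As in \cite{Li25}, it is convenient to label semicircles by their endpoints. For $s<t$ let
\[
\ell_{s,t}:=2(\ch_2+\lambda)-(s+t)\ch_1+st\,r.
\]
If $(\alpha,\beta)$ lies on the semicircle $\alpha^2=(\beta-s)(t-\beta)$ and $\ch_1^\beta\neq0$, then
\begin{equation}\label{eq:ell}
\ell_{s,t}=2\ch_1^\beta\cdot\left(\nu_{\alpha,\beta}+\beta-\tfrac{s+t}{2}\right).
\end{equation}
A semistable module of finite slope $\mu$ has $\ell_{s,t}\leq r(\mu-s)(\mu-t)$. Consequently,
\begin{equation}\label{eq:bog}
\ell_{s,t}(Q)\leq0\quad\text{for every module $Q$ with all slopes in }[s,t].
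\end{equation}
If $E\in\Coh^\beta(\BB)$ has $\ch_1^\beta(E)=0$, then $\HH^{-1}(E)$ is zero or semistable of slope $\beta$, and $\HH^0(E)$ is supported in codimension at least two. So $\ell_{s,t}(E)\geq0$ whenever $s<\beta<t$.

We need Harder--Narasimhan filtrations for $\nu_{\alpha,\beta}$ only when $\beta$ is rational. They exist by the proof of \cite[Lemma 3.2.4]{BMT14}. Besides the positivity just noted and the discreteness of $\ch_1^\beta$, that proof uses that an increasing chain of torsion free modules agreeing outside codimension two is stationary. This holds here because the chain lies in a double dual over $\OO_\P$.

Let $s<\beta<t$. A non-zero $E\in\Coh^\beta(\BB)$ is called \emph{$(s,t)$-semistable at $\beta$} if $\ell_{s,t}(E)=0$ and every non-zero subobject has $\ch_1^\beta>0$ and $\ell_{s,t}\leq0$. By \eqref{eq:ell}, an object is $\nu_{\alpha,\beta}$-semistable of finite slope $\nu$ exactly when it is $(s,t)$-semistable at $\beta$ for
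\begin{equation}\label{eq:ends}
s=\beta+\nu-\sqrt{\alpha^2+\nu^2},\qquad t=\beta+\nu+\sqrt{\alpha^2+\nu^2}.
\end{equation}
Both endpoints increase strictly with $\nu$. Let $\CC(s,t)$ be the category of complexes with cohomology in degrees $-1$ and $0$ such that $\mu^+(\HH^{-1})\leq s$ and $\mu^-(\HH^0)\geq t$. For $s<\beta<t$ it is contained in $\Coh^\beta(\BB)$, and its objects satisfy
\begin{equation}\label{eq:rank}
\ch_1^\beta\geq\min\{\beta-s,t-\beta\}\,\rho.
\end{equation}

\begin{lem}\label{lem:image}
Let $s<\beta<t$, and let $F\to G$ be a morphism in $\Coh^\beta(\BB)$ with image $I$ and cone $K$.
\begin{enumerate}
\item If $K\in\DD^\leq_s[1]$, then $\ell_{s,t}(G)\geq\ell_{s,t}(I)$.
\item If $K\in\DD^\geq_t$, then $\ell_{s,t}(F)\leq\ell_{s,t}(I)$, and the kernel is zero or has $\ch_1^\beta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the cokernel $\HH^0_\beta(K)$ is $Q[1]$ for a module $Q$ with slopes in $(s,\beta]$. In (2) the kernel $\HH^{-1}_\beta(K)$ is a module with slopes in $(\beta,t]$. Now apply \eqref{eq:bog}.
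\end{proof}

\begin{lem}\label{lem:circle}
If $E$ is $(s,t)$-semistable at $\beta$, then $E\in\CC(s,t)$, and $E$ is $(s,t)$-semistable at every $\beta'\in(s,t)$.
\end{lem}

\begin{proof}
Let $U$ be the first Harder--Narasimhan factor of $\HH^{-1}(E)$. Then $U[1]\subset E$, so
\[
0\leq\ell_{s,t}(U)\leq r(U)(\mu(U)-s)(\mu(U)-t).
\]
Since $\mu(U)\leq\beta$, we get $\mu(U)\leq s$. The last factor of $\HH^0(E)$ is a quotient of $E$, and the same inequality shows that its slope is at least $t$.

Now let $0\neq F\subset E$ in $\Coh^{\beta'}(\BB)$. The slopes of $\HH^{-1}(F)\subset\HH^{-1}(E)$ are at most $s$. If $\ch_1^{\beta'}(F)=0$, then $F$ is therefore a module supported in codimension at least two. Its image in $E$, taken in $\Coh^\beta(\BB)$, is non-zero with $\ch_1^\beta=0$, which is impossible.

It remains to prove $\ell_{s,t}(F)\leq0$. Let $Q$ be the quotient of $\HH^0(F)$ formed by the factors of slope less than $t$. By \eqref{eq:bog} we may replace $F$ with the kernel of $F\to Q$, and so assume $F\in\CC(s,t)$. Then $F\to E$ is also a morphism in $\Coh^\beta(\BB)$, and its cone lies in $\DD^\geq_{\beta'}\subset\DD^\geq_t$. Lemma \ref{lem:image}(2) gives $\ell_{s,t}(F)\leq\ell_{s,t}(I)\leq0$.
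\end{proof}

We can thus speak of $(s,t)$-semistable objects without mentioning $\beta$. The objects in Theorem \ref{thm:algebra} are the $(\beta-\alpha,\beta+\alpha)$-semistable ones. By \eqref{eq:rank} they satisfy
\begin{equation}\label{eq:top}
\ch_1^\beta\geq\alpha\rho\geq\alpha|r|,\qquad\Delta=(\ch_1^\beta)^2-\alpha^2r^2\geq0.
\end{equation}

\begin{lem}\label{lem:interlace}
Let $E$ be $(s,t)$-semistable.
\begin{enumerate}
\item If $E'$ is $(s',t')$-semistable with $s'<s<t'<t$, then $\Hom(E,E')=0$.
\item Let $\beta\in(s,t)\cap(s',t')$ be rational. If $s'<s$ and $t'<t$, then all quotients of $E$ in $\Coh^\beta(\BB)$ have $\ell_{s',t'}\geq0$. If $s'>s$ and $t'>t$, then all subobjects have $\ell_{s',t'}\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the two semicircles meet. At the common point both objects are semistable, and $E$ has the larger slope.

For (2), take the Harder--Narasimhan filtration of $E$ at the point $(\alpha,\beta)$ of the semicircle with endpoints $s',t'$. All slopes are finite, because $E$ has no non-zero subobject with $\ch_1^\beta=0$. Suppose $s'<s$ and $t'<t$. If the last factor had slope at most $\frac{s'+t'}{2}-\beta$, its endpoints \eqref{eq:ends} would be at most $s'$ and $t'$, contradicting (1). So all factors have larger slope, and every quotient has $\ell_{s',t'}\geq0$. The other case follows in the same way from the first factor.
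\end{proof}

\begin{lem}\label{lem:flat}
Let $U$ be a semistable module of finite slope $\mu$ with $\Delta(U)=0$. Then $U$ is $(s,\mu)$-semistable for all $s<\mu$. If $\Ext^1(T,U)=0$ for all modules $T$ supported in codimension at least two, then $U[1]$ is $(\mu,t)$-semistable for all $t>\mu$.
\end{lem}

\begin{proof}
We have $\ell_{s,\mu}(U)=\ell_{\mu,t}(U)=0$. For $\beta\in(s,\mu)$ the long exact sequence shows that a subobject of $U$ is a module with slopes in $(\beta,\mu]$. For $\beta\in(\mu,t)$ a quotient of $U[1]$ is $Q[1]$, where $Q$ has slopes in $[\mu,\beta]$. Both claims follow from \eqref{eq:bog}, since the vanishing of $\Ext^1$ excludes subobjects of $U[1]$ with $\ch_1^\beta=0$.
\end{proof}

\subsection{Singular threefolds}\label{sec:X}
Let $X$, $H$, $B_0$ be as in the introduction, and let $\tau\colon K_0(\Coh(X))\to A_*(X)_\Q$ be the Riemann--Roch map of \cite[Theorem 18.3]{Ful98}. If $X$ is a local complete intersection, \emph{classes} are elements of the operational Chow ring $A^*(X)_\Q$, and $\td(X)$ is the Todd class of the virtual tangent bundle. If $X$ is normal and $\Q$-factorial, intersection with $\Q$-Cartier divisors makes $A_*(X)_\Q$ a commutative ring graded by codimension. Then classes are elements of this ring, and $\td(X)=\tau(\OO_X)$. In both cases $\td(X)=1-K_X/2+\cdots$, and we set
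\[
\ch(E):=\td(X)^{-1}\cdot\tau(E),\qquad\ch^B:=e^{-B}\cdot\ch.
\]
Slope stability refers to $H^2\cdot\ch_1^{B_0}/H^3\cdot\ch_0$.

Replacing $H$ by a multiple only rescales $\alpha$, $\beta$, and $D$. So we may assume that there is a finite morphism $\pi\colon X\to\P^3$ with $\pi^*\OO(1)=\OO(H)$. Choose $e>0$ and a line bundle $M$ of class $e(K_X/2+2H-B_0)$. Put $V=M\oplus\OO_X^{\oplus(e-1)}$ and $\BB=\pi_*\lEnd(V)$. Then
\[
\Phi\colon\Coh(X)\to\Coh(\BB),\qquad\Phi(E)=\pi_*(V\otimes E),
\]
is an equivalence. Our choice of $V$ gives
\[
\tfrac1e\ch(V)\cdot\pi^*\td(\P^3)^{-1}\cdot\td(X)=\exp(-B_0)(1+\Gamma_2+\Gamma_3)
\]
with classes $\Gamma_i$ of codimension $i$. Since $\tau$ commutes with $\pi_*$, we obtain
\begin{equation}\label{eq:GRR}
\begin{aligned}
\tfrac1e\ch_i^\beta(\Phi E)&=H^{3-i}\cdot\ch_i^B(E)\quad\text{for }i=0,1,\\
\tfrac1e\ch_2^\beta(\Phi E)&=H\cdot\ch_2^B(E)+H\cdot\Gamma_2\cdot\ch_0(E),\\
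\tfrac1e\ch_3^\beta(\Phi E)&=\ch_3^B(E)+\Gamma_2\cdot\ch_1^B(E)+\Gamma_3\cdot\ch_0(E).
\end{aligned}
\end{equation}
In particular, $\Phi$ preserves slope stability and Bogomolov constants exist, as is known from \cite[Theorem 1.1]{LM26}. If $D$ is a rational one, then
\[
\lambda(\Phi E):=-e\,(H\cdot\Gamma_2+DH^3)\cdot\ch_0(E)
\]
is a Bogomolov correction, and $\nu_{\alpha,\beta}(\Phi E)=\nu_{\alpha,\beta}(E)$. All of the above therefore applies to $X$.

\section{Counterexamples}

As $\alpha$ tends to zero, the right hand side of Conjecture \ref{conj} can become arbitrarily small on an object of rank one. We exploit this with a sheaf whose third Chern character comes entirely from the singular points.

\begin{lem}\label{lem:criterion}
Let $X$ be normal and $\Q$-factorial, let $B_0=0$, and assume that $D=0$ is a Bogomolov constant. Let $U$ be a reflexive sheaf of rank one with $\ch_1(U)=\ch_2(U)=0$ and $\deg\ch_3(U)=z\neq0$. Then for every $\alpha>0$ there are $\beta\in\R$ and a $\nu_{\alpha,\beta}$-semistable object $E$ of slope zero such that, for every $\Gamma$,
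\[
H^2\cdot\ch_1^B(E)=\alpha H^3,\qquad
\ch_3^B(E)-\Gamma\cdot\ch_1^B(E)-\frac{\alpha^2}{6}H^2\cdot\ch_1^B(E)=|z|-\alpha\,\Gamma\cdot H.
\]
\end{lem}

\begin{proof}
If $z>0$, take $E=U$ and $\beta=-\alpha$. If $z<0$, take $E=U[1]$ and $\beta=\alpha$. Lemma \ref{lem:flat} shows that $E$ is $(\beta-\alpha,\beta+\alpha)$-semistable. In both cases $\ch_1^B(E)=\alpha H$ and $\ch_3^B(E)=|z|+\alpha^3H^3/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $q\colon Y\to X=Y/G$ be the quotient map, where $\mu_3$ acts diagonally in the second case. It is \'etale outside finitely many points, and removing these points changes neither $A_1$ nor $A_2$. The pullback of a torsion free slope semistable sheaf, taken modulo torsion, is slope semistable for $q^*H$, because its Harder--Narasimhan filtration is $G$-invariant. Bogomolov's inequality on $Y$ now shows that $D=0$ is a Bogomolov constant for $X$.

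The sheaf $q_*\OO_Y$ is the sum of reflexive sheaves $U_\psi$ of rank one, indexed by the characters of $G$. On the smooth locus each of them is a torsion line bundle. Thus $\tau(U_\psi)-\tau(\OO_X)$ is a zero cycle, and
\[
\ch_1(U_\psi)=\ch_2(U_\psi)=0,\qquad\deg\ch_3(U_\psi)=\chi(U_\psi)-\chi(\OO_X).
\]
The group acts on $H^1(\OO_Y)$ through a single faithful character $\psi$, and on $H^i(\OO_Y)=\bigwedge^iH^1(\OO_Y)$ through $\psi^i$. For $G=\{\pm1\}$ we get $\chi(\OO_X)=4$ and $\chi(U_\psi)=-4$, so $z=-8$. For $G=\mu_3$ we get $\chi(\OO_X)=0$ and $\chi(U_{\psi^2})=3$, so $z=3$. Both assertions follow from Lemma \ref{lem:criterion} by letting $\alpha\to0$.
\end{proof}

\section{Moving along the hyperbola}

The goal of this section is to show that any bound at a single radius implies Theorem \ref{thm:algebra}. The induction on the discriminant comes from \cite[Section 5]{BMS16}, and a closely related reduction for smooth varieties is used in \cite[Section 2]{LLPZ26}.

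\begin{prop}\label{prop:move}
Suppose that there are $A\geq1$ and $c$ such that, for all $\beta$, every $(\beta-A,\beta+A)$-semistable object satisfies $\ch_3^\beta\leq c\ch_1^\beta$. Then the conclusion of Theorem \ref{thm:algebra} holds for $\BB$.
\end{prop}

\begin{proof}
Put $c_1=\max\{c,N^2+1\}$, and define a continuous positive function by
\[
g(\alpha)=\frac{\alpha^2}{6}+c_1\ \text{ for }\alpha\geq A,\qquad g(\alpha)=\bigl(g(A)+N\bigr)\frac A\alpha-N\ \text{ for }\alpha<A.
\]
We prove that every $(\beta_0-\alpha_0,\beta_0+\alpha_0)$-semistable object $E$ satisfies $\ch_3^{\beta_0}(E)\leq g(\alpha_0)\ch_1^{\beta_0}(E)$. The values of $\Delta$ on such objects are non-negative with bounded denominators, so we can use induction on $\Delta(E)$.

\emph{Step 1: Monotonicity.} Write $r,\rho,\lambda,\Delta$ for the invariants of $E$, and let $x(\alpha)=\sqrt{\Delta+\alpha^2r^2}$. Define $\beta(\alpha)$ by $\ch_1^{\beta(\alpha)}(E)=x(\alpha)$ if $r\neq0$, and by $\beta(\alpha)=\beta_0$ otherwise. This parametrizes the curve $\nu_{\alpha,\beta}(E)=0$ through $(\alpha_0,\beta_0)$. Call $\alpha$ \emph{good} if $E$ is $(\beta(\alpha)-\alpha,\beta(\alpha)+\alpha)$-semistable, and set
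\[
f(\alpha)=\ch_3^{\beta(\alpha)}(E)-g(\alpha)x(\alpha).
\]
We have $x'=\alpha r^2/x$, $\beta'=-\alpha r/x$, and $\ch_2^{\beta(\alpha)}(E)=\alpha^2r/2-\lambda$. Therefore
\[
f'=\frac\alpha x\left(\frac{\alpha^2r^2}{2}-\lambda r-gr^2\right)-g'x.
\]
Suppose that $\alpha$ is good. If $\alpha>A$, this formula becomes
\[
f'=-\frac\alpha x\left(\frac\Delta3+c_1r^2+\lambda r\right).
\]
Here $\rho^2\leq\Delta+r^2$ by \eqref{eq:top}, and $|\lambda r|\leq\rho^2/3+N^2r^2$ by \eqref{eq:lambda}. Hence $f'\leq0$. If $\alpha<A$, then $-g'=(g+N)/\alpha$, while $r^2\leq x^2/\alpha^2$ and $|\lambda r|\leq Nx^2/\alpha^2$. Hence $f'\geq0$. So $f$ does not decrease as we move towards $A$ through good values.

If the closed interval between $\alpha_0$ and $A$ consists of good values, then $f(\alpha_0)\leq f(A)\leq0$, and we are done. Otherwise let $\alpha_*$ be the point closest to $\alpha_0$ in the closure of the set of bad values in this interval. Then $f(\alpha_0)\leq f(\alpha_*)$, and $\alpha_*$ also lies in the closure of the good values. Put $\beta_*=\beta(\alpha_*)$, $s_*=\beta_*-\alpha_*$, and $t_*=\beta_*+\alpha_*$. It remains to show $f(\alpha_*)\leq0$.

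\emph{Step 2: The factors at the wall.} Passing to the limit in Lemma \ref{lem:circle} gives $E\in\CC(s_*,t_*)$. On the semicircles belonging to bad values we can choose points $(a_l,b_l)\to(\alpha_*,\beta_*)$ with $b_l\in(s_*,t_*)$ rational. Then $E$ is not $\nu_{a_l,b_l}$-semistable. Let $F_{l,i}$ be its Harder--Narasimhan factors. For large $l$ their slopes are finite, since $b_l$ lies below the semicircle of a good value.

These slopes tend to zero uniformly. Indeed, fix $\varepsilon>0$. The endpoints \eqref{eq:ends} for $(a_l,b_l)$ and $\nu=-\varepsilon$ converge to numbers strictly smaller than $s_*$ and $t_*$. Applying Lemma \ref{lem:interlace}(2) with a good value close to $\alpha_*$, we see that the last factor has slope at least $-\varepsilon$ for large $l$. Likewise the first factor has slope at most $\varepsilon$.

The endpoints of the $F_{l,i}$ therefore converge to $s_*$ and $t_*$. For large $l$, inequality \eqref{eq:rank} gives $\ch_1^{b_l}(F_{l,i})\geq\frac{\alpha_*}{2}\rho(F_{l,i})$, and hence $\ch_1^{b_l}(F_{l,i})\geq\min\{1,\alpha_*/2\}$. As these numbers add up to $\ch_1^{b_l}(E)$, the number of factors is bounded, and so are their invariants $r$, $\ch_1$, $\lambda$, and $\ch_2$. Passing to a subsequence, we may assume that all of these are independent of $l$.

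\emph{Step 3: The discriminant drops.} Let $y_i^\pm=\ch_1^{\beta_*}(F_{l,i})\pm\alpha_*r(F_{l,i})$. By passing to the limit, $y_i^\pm\geq0$, $y_i^++y_i^->0$, and $\nu_{\alpha_*,\beta_*}$ vanishes on the class of $F_{l,i}$. Thus
\[
\Delta(F_{l,i})=y_i^+y_i^-,\qquad\Delta(E)=\Bigl(\sum_iy_i^+\Bigr)\Bigl(\sum_iy_i^-\Bigr).
\]
There are at least two factors. So $\Delta(F_{l,i})=\Delta(E)$ for some $i$ would force all $y^+$ or all $y^-$ to vanish. The vectors $(r,\ch_1,\ch_2+\lambda)$ of the factors would then be proportional, although their slopes are distinct. Hence $\Delta(F_{l,i})<\Delta(E)$ for every $i$.

By induction each $F_{l,i}$ satisfies our inequality at the top of its own semicircle. These points converge to $(\alpha_*,\beta_*)$, and $\ch_{\leq2}(F_{l,i})$ is constant in $l$. Therefore
\[
\ch_3^{\beta_*}(F_{l,i})\leq g(\alpha_*)\ch_1^{\beta_*}(F_{l,i})+o(1).
\]
Summing over $i$ and letting $l\to\infty$ gives $f(\alpha_*)\leq0$.
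\end{proof}

As a first application we obtain the input we need on projective space. On the complex $\P^3$ one can take $c=0$ by \cite{Mac14}.

\begin{cor}\label{cor:P}
Let $n$ and $k$ be as in Theorem \ref{thm:algebra}. There is $c\geq0$ such that for $\alpha\geq1$ every $(\beta-\alpha,\beta+\alpha)$-semistable object on $\P$ satisfies $\ch_3^\beta\leq(\frac{\alpha^2}{6}+c)\ch_1^\beta$.
\end{cor}

\begin{proof}
Let $n=3$. By Proposition \ref{prop:move} it is enough to treat a $(\beta-1,\beta+1)$-semistable object $E$, for which we use the standard Euler characteristic argument, as in \cite{BMSZ17}. Choose an integer $i$ with $\beta+1<i\leq\beta+2$. By Lemma \ref{lem:flat}, $\OO(i)$ is $(\beta,i)$-semistable and $\OO(i-4)[1]$ is $(i-4,\beta)$-semistable. Lemma \ref{lem:interlace}(1) and Serre duality give
\[
H^0(E(-i))=0,\qquad H^2(E(-i))^\vee=\Hom(E,\OO(i-4)[1])=0.
\]
Cohomology can only occur in degrees $-1$ to $3$, so $\chi(E(-i))\leq0$. By Riemann--Roch, $\chi(E(-i))-\ch_3^\beta(E)$ is a linear combination of $r$, $\ch_1^\beta$, and $\ch_2^\beta$ with bounded coefficients. Since $\ch_2^\beta=r/2$ and $|r|\leq\ch_1^\beta$, the claim follows.

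For $n>3$ in characteristic zero, \cite[Theorem 1.1]{LLPZ26} applied to $\P$ says that such objects satisfy $\ch_3^\beta\leq\frac{\alpha^2}{6}\ch_1^\beta+c\sqrt\Delta$ for a constant $c$. We conclude by \eqref{eq:top}.
\end{proof}

\section{Forgetting the algebra}

We now compare tilt stability over $\BB$ and over $\OO_\P$. As in \cite[Lemma 4.5]{MS19}, a destabilizing subobject $F$ of $jE$ is used to generate a subobject $G$ of $E$. In our generality $F(-m)^{\oplus a}\to jG$ need not be surjective, because $j$ does not preserve the tilted hearts. However, the cokernel is a shifted sheaf with slopes close to $\beta$, and Bogomolov's inequality gives its contribution the right sign.

\begin{prop}\label{prop:forget}
Let $\alpha>4N$ and $\beta\in\Q$. Let $E\in\Coh^\beta(\BB)$ be $\nu_{\alpha,\beta}$-semistable with $|\nu_{\alpha,\beta}(E)|\leq1$. Then $jE\in\Coh^\beta(\P)$, and all its Harder--Narasimhan factors satisfy $|\nu_{\alpha,\beta}|\leq2\alpha$.
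\end{prop}

\begin{proof}
We write the proof for $\beta=0$ and abbreviate $\nu=\nu_{\alpha,0}$. For general $\beta$ one replaces $\ch$ by $\ch^\beta$ and measures all slopes $\mu$ and all endpoints from $\beta$.

Any $G\in\CC(-\alpha/2,\alpha/2)$ over $\BB$ has $jG\in\CC(-\alpha/4,\alpha/4)\subset\Coh^0(\P)$ by Lemma \ref{lem:slope}. Moreover, \eqref{eq:lambda} and \eqref{eq:rank} give
\begin{equation}\label{eq:error}
|\ell_{s,t}(jG)-\ell_{s,t}(G)|=2|\lambda(G)|\leq\ch_1(G)
\end{equation}
for all $s<t$. This applies to $E$ by \eqref{eq:ends} and Lemma \ref{lem:circle}.

\emph{The first factor.} Let $F\subset jE$ be the first factor. By adjunction there is a non-zero morphism $LF\to E$. If $\ch_1(F)=0$, then $F$ is a sheaf supported in codimension at least two, because $\HH^{-1}(jE)$ has negative slopes. In that case $LF\in\DD_0^\leq$, and $\HH^0_0(LF)=\BB\otimes F$ has $\ch_1=0$ and maps non-trivially to $E$. This contradicts semistability, so all factors have finite slope.

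Assume $\nu(F)>2\alpha$. By \eqref{eq:ends}, $F$ is $(s,t)$-semistable with $-\alpha/4<s<0$ and $t>4\alpha$. Thus $F(-m)^{\oplus a}$ is $(s-m,t-m)$-semistable, where $s-m>-\alpha/2$ and $t-m>2\alpha$. By Lemma \ref{lem:interlace}(2), all its quotients in $\Coh^0(\P)$ have $\ell_{-\alpha/2,2\alpha}\geq0$.

We have $F\in\DD^\leq_{4\alpha}$, so $LF\in\DD^\leq_\alpha$. The morphism $LF\to E$ therefore factors through $\HH^0_0(LF)$. Let $G\subset E$ be the image in $\Coh^0(\BB)$. It is non-zero, so $\ch_1(G)>0$ and $\nu(G)\leq1$. Since $\HH^{-1}(G)\subset\HH^{-1}(E)$ and $\HH^0(G)$ is a quotient of $\HH^0(LF)$, we get $G\in\CC(-\alpha/2,\alpha/2)$.

Now consider the composition
\[
F(-m)^{\oplus a}\to jLF\to jG
\]
induced by \eqref{eq:pres}. The first arrow has cone $\NN\otimes^{\mathbf L}F[1]$, which lies in $\DD^\leq_{-N}[1]$ by \eqref{eq:tensor}. The cone of $LF\to G$ lies in $\DD^\leq_0[1]$, so by Lemma \ref{lem:slope} the second arrow has its cone in $\DD^\leq_{-N}[1]$ as well. By the octahedral axiom the same holds for the composition. As $-N>-\alpha/2$, Lemma \ref{lem:image}(1) on $\P$ gives $\ell_{-\alpha/2,2\alpha}(jG)\geq0$. On the other hand, \eqref{eq:ell} and \eqref{eq:error} give
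\[
\ell_{-\alpha/2,2\alpha}(jG)\leq\left(2\nu(G)-\frac{3\alpha}{2}+1\right)\ch_1(G)<0,
\]
because $\alpha>4$. This is a contradiction.

\emph{The last factor.} Let $jE\to F$ be the last factor, and assume $\nu(F)<-2\alpha$. Then $F$ is $(s,t)$-semistable with $s<-4\alpha$ and $0<t<\alpha/4$. The object $F(m)^{\oplus a}$ is $(s+m,t+m)$-semistable, where $s+m<-2\alpha$ and $t+m<\alpha/2$. By Lemma \ref{lem:interlace}(2), its non-zero subobjects in $\Coh^0(\P)$ have $\ch_1>0$ and $\ell_{-2\alpha,\alpha/2}\leq0$.

We have $RF\in\DD^\geq_{-\alpha}$, so the non-zero morphism $E\to RF$ factors through $\HH^0_0(RF)$. Let $G$ be the image in $\Coh^0(\BB)$. Then $\HH^{-1}(G)\subset\HH^{-1}(RF)$, and $\HH^0(G)$ is a quotient of $\HH^0(E)$. Again $G\in\CC(-\alpha/2,\alpha/2)$. The cone of $G\to RF$ lies in $\DD^\geq_0$. By Lemma \ref{lem:slope} and \eqref{eq:tensor}, both arrows in
\[
jG\to jRF\to F(m)^{\oplus a}
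\]
have their cones in $\DD^\geq_N$, and so does the composition. Lemma \ref{lem:image}(2) gives $\ell_{-2\alpha,\alpha/2}(jG)\leq0$. It also gives $\ch_1(G)>0$, since the kernel and the image are each zero or have positive $\ch_1$. As a quotient of $E$, the object $G$ has $\nu(G)\geq-1$. Hence
\[
\ell_{-2\alpha,\alpha/2}(jG)\geq\left(2\nu(G)+\frac{3\alpha}{2}-1\right)\ch_1(G)>0,
\]
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
We verify the hypothesis of Proposition \ref{prop:move} for $A=5N$. Let $E$ be $(\beta-A,\beta+A)$-semistable. Choose a point $(\alpha,b)$ on its semicircle with $b$ rational and $|b-\beta|\leq1$. Then $4N<\alpha\leq A$ and $\nu_{\alpha,b}(E)=\beta-b$, so Proposition \ref{prop:forget} applies.

Let $F$ be a Harder--Narasimhan factor of $jE$ at $(\alpha,b)$, with slope $\nu$. Its semicircle has center $b+\nu$ and radius $u=\sqrt{\alpha^2+\nu^2}$, where $1\leq u\leq3A$ and $|\nu|\leq2u/\sqrt5$. Put $y=\ch_1^{b+\nu}(F)$ and $r=r(F)$. Then $u|r|\leq y$ by \eqref{eq:top}, and therefore $\ch_1^b(F)=y+\nu r\geq y/10$. With $c$ from Corollary \ref{cor:P} we get
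\begin{align*}
\ch_3^b(F)&=\ch_3^{b+\nu}(F)+\frac{\nu u^2r}{2}+\frac{\nu^2y}{2}+\frac{\nu^3r}{6}\\
&\leq\left(\frac{4u^2}{3}+c\right)y\leq10(12A^2+c)\ch_1^b(F).
\end{align*}
Summing over the factors and letting $b\to\beta$ gives $\ch_3^\beta(E)\leq10(12A^2+c)\ch_1^\beta(E)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:algebra} to the algebra $\BB$ and the correction $\lambda$ from Section \ref{sec:X}. By \eqref{eq:GRR} there is a rational constant $C_1$ with
\[
\ch_3^B(E)+\Gamma_2\cdot\ch_1^B(E)+\Gamma_3\cdot\ch_0(E)\leq\left(\frac{\alpha^2}{6}+C_1+\frac{C_1}{\alpha}\right)H^2\cdot\ch_1^B(E).
\]
Since $X$ has finitely many components, $|\Gamma_3\cdot\ch_0(E)|$ is at most a constant times $\rho(\Phi E)$. By \eqref{eq:top} it is thus at most a constant times $H^2\cdot\ch_1^B(E)/\alpha$. This proves the inequality with $\Gamma=C_1H^2-\Gamma_2$, and increasing $C_1$ ensures $\Gamma\cdot H\geq0$.

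Finally, let $D'$ be a Bogomolov constant that is not the smallest, and choose a rational Bogomolov constant $D<D'$. Tilt stability for $D'$ at $(\alpha',\beta)$ is tilt stability for $D$ at $(\alpha,\beta)$, where $\alpha^2=\alpha'^2+2(D'-D)$. In this range
\[
\frac{\alpha^2}{6}+\frac C\alpha\leq\frac{\alpha'^2}{6}+\frac{D'-D}{3}+\frac{C}{\sqrt{2(D'-D)}}.
\]
Adding a multiple of $H^2$ to $\Gamma$ gives Conjecture \ref{conj} for $D'$.
\end{proof}

\begin{thebibliography}{BMSZ17}

\bibitem[BMS16]{BMS16} A.~Bayer, E.~Macr\`i, and P.~Stellari. The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds. \emph{Invent. Math.}, 206(3):869--933, 2016.

\bibitem[BMSZ17]{BMSZ17} M.~Bernardara, E.~Macr\`i, B.~Schmidt, and X.~Zhao. Bridgeland stability conditions on Fano threefolds. \emph{\'Epijournal G\'eom. Alg\'ebrique}, 1:Art.~2, 2017.

\bibitem[BMT14]{BMT14} A.~Bayer, E.~Macr\`i, and Y.~Toda. Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities. \emph{J. Algebraic Geom.}, 23(1):117--163, 2014.

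\bibitem[CF26]{CF26} Y.~Cheng and S.~Feyzbakhsh. Stability conditions on threefolds, 2026. arXiv:2607.04788.

\bibitem[Ful98]{Ful98} W.~Fulton. \emph{Intersection theory}. Springer-Verlag, Berlin, second edition, 1998.

\bibitem[HRS96]{HRS96} D.~Happel, I.~Reiten, and S.~O. Smal{\o}. Tilting in abelian categories and quasitilted algebras. \emph{Mem. Amer. Math. Soc.}, 120(575), 1996.

\bibitem[Lan04]{Lan04} A.~Langer. Semistable sheaves in positive characteristic. \emph{Ann. of Math. (2)}, 159(1):251--276, 2004.

\bibitem[Li25]{Li25} C.~Li. A real reduction of stability conditions. Preprint, 2025.

\bibitem[Li26]{Li26} C.~Li. A remark on stability conditions on smooth projective varieties, 2026. arXiv:2601.22994.

\bibitem[LLL+26]{LLL26} C.~Li, Z.~Liu, Z.~Liu, E.~Macr\`i, A.~Perry, P.~Stellari, and X.~Zhao. Stability conditions and moduli spaces on projective families, 2026. arXiv:2607.28411.

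\bibitem[LLPZ26]{LLPZ26} C.~Li, Z.~Liu, A.~Perry, and X.~Zhao. Generalized Bogomolov--Gieseker inequalities via Frobenius, 2026. arXiv:2610.18595.

\bibitem[LM26]{LM26} Z.~Liu and T.~Mao. Tilt-stability on singular schemes and Bogomolov--Gieseker-type inequalities, 2026. arXiv:2605.13808.

\bibitem[Mac14]{Mac14} E.~Macr\`i. A generalized Bogomolov--Gieseker inequality for the three-dimensional projective space. \emph{Algebra Number Theory}, 8(1):173--190, 2014.

\bibitem[MS19]{MS19} C.~Martinez and B.~Schmidt. Bridgeland stability on blow ups and counterexamples. With an appendix by O.~Das. \emph{Math. Z.}, 292, 2019.

\bibitem[OAI26]{OAI26} OpenAI. Prescribed large-volume charges on threefolds with trivial canonical bundle. Preprint, github.com/openai/math, 2026.

\bibitem[Rek26]{Rek26} N.~Rekuski. An asymptotic $\Gamma$-BMT inequality, 2026. arXiv:2610.31399.

\bibitem[Sch17]{Sch17} B.~Schmidt. Counterexample to the generalized Bogomolov--Gieseker inequality for threefolds. \emph{Int. Math. Res. Not. IMRN}, (8):2562--2566, 2017.

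\bibitem[Sim94]{Sim94} C.~Simpson. Moduli of representations of the fundamental group of a smooth projective variety I. \emph{Publ. Math. IH\'ES}, 79:47--129, 1994.

\bibitem[Tod13]{Tod13} Y.~Toda. Stability conditions and extremal contractions. \emph{Math. Ann.}, 357(2):631--685, 2013.

\end{thebibliography}
\end{document}
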